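\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\OS}{OS}
\newcommand{\unit}{^{(0)}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Isomorphisms of Brauer semigroups]{Isomorphisms of Brauer semigroups and a converse to the symmetric imprimitivity theorem}
\author{Claude}
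\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Goehle showed that an equivalence of second countable locally compact Hausdorff groupoids with Haar systems induces an isomorphism of Brauer semigroups which preserves the Morita classes of crossed products. We prove that every isomorphism with this property is induced by an equivalence, and that the equivalence is unique up to isomorphism. No further hypothesis is placed on the groupoids or the algebras. We also show that a dynamical system is determined, up to equivariant Morita equivalence, by the crossed products of its tensor products with other systems.
\end{abstract}

\maketitle

\section{Introduction}

Raeburn's symmetric imprimitivity theorem \cite{Rae} turns commuting free and proper actions of two groups into Morita equivalences of crossed products. In \cite{KRW} the continuous-trace case was organized into an isomorphism of equivariant Brauer groups, which was then extended to groupoids in \cite{KMRW} and to general coefficient algebras in \cite{aHRW}. Brown and Goehle \cite{BG} united these results. Their Brauer semigroup $S(G)$ consists of the equivariant Morita classes of $G$-dynamical systems. They proved that a $(G,H)$-equivalence $X$ gives an isomorphism
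\[
\upsilon^X:S(H)\to S(G)
\]
under which corresponding systems have Morita equivalent crossed products.

Equivalence theorems are also available for non-Hausdorff groupoids \cite{MW}, for Fell bundles \cite{MWFell} and for reduced algebras \cite{SW}. All of these start from a given equivalence. The results we know in the opposite direction use extra structure inside the crossed product. For example, \cite{CRST} reconstructs certain \'etale groupoids from a diagonal subalgebra and a coaction, and the theorems of Landstad and Pedersen recover an action with the help of its dual (see \cite{KOQ}).

Our aim is to turn the theorem of \cite{BG} into a classification. We show that $X\mapsto\upsilon^X$ is a \emph{bijection} from the isomorphism classes of $(G,H)$-equivalences onto the isomorphisms $S(H)\to S(G)$ that preserve crossed products (Theorem~\ref{main}). Thus the Brauer semigroup, together with its crossed products, is a complete invariant for groupoid equivalence. To our knowledge this is new even for finite groups. The analogous statement for Brauer groups is false (Example~\ref{exBr}).

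The difficulty is that $S(G)$ records no morphisms. We are told that certain algebras are Morita equivalent, but the equivalences need not be natural and need not respect any ideal or subalgebra. We therefore construct systems whose crossed products force every Morita equivalence to respect the structure we need.

After the preliminaries in Section~\ref{prelim}, we encode the Cayley colour graph of a groupoid in a primitive ideal space (Section~\ref{cayley}). This version of a classical device of Cayley and Frucht is enough to construct $X$. To see that the given isomorphism equals $\upsilon^X$ we must recover an arbitrary action from a crossed product, and Section~\ref{test} builds test algebras for this purpose (Theorem~\ref{pairing}). That section draws on three earlier ideas. The left and right regular representations of a free group generate an algebra containing the compact operators \cite{AO}. A separable object must miss some member of a nonseparable family, as in \cite{JP,Oz}. Finally, an automorphism which extends naturally to an algebra with a free variable adjoined is inner, as in \cite{Sch,Ber}. Section~\ref{secmain} states and proves the main theorem, and Section~\ref{last} discusses its scope.

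\section{Preliminaries}\label{prelim}

Groupoids are second countable, locally compact and Hausdorff, and have Haar systems. All $C^*$-algebras other than multiplier algebras are separable, $\otimes$ is the maximal tensor product, and crossed products are full. We write $\K$ for the compact operators, $\sim$ for Morita equivalence and $\sim_G$ for equivariant Morita equivalence. A $G$-space is a left $G$-space. It need not be Hausdorff, and its anchor map to $G\unit$ need not be open or onto. Fibred products are written $X*Y$. Unless we say otherwise, $G$ acts on $G$ and on $G_u=s^{-1}(u)$ by left translation.

\subsection{The Brauer semigroup}
We call a $G$-dynamical system a \emph{$G$-algebra}. We use \cite[Definition~2.3]{BG} for $C_0(G\unit)$-algebras, so fibres may be zero. For $G$-algebras $A$ and $B$ put
\[
AB=A\otimes_{G\unit}B,\qquad 1=C_0(G\unit),\qquad \pr AB=(AB)\rtimes G .
\]
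The monoid $S(G)$ consists of the $\sim_G$-classes of $G$-algebras with this product. We use the same letter for an algebra and its class.

\begin{defn}
A monoid isomorphism $\theta:S(H)\to S(G)$ \emph{preserves crossed products} if $(\theta B)\rtimes G\sim B\rtimes H$ for all $B$. In this case $\pr{\theta A}{\theta B}\sim\pr AB$ for all $A$ and $B$.
\end{defn}

Let $X$ be a $(G,H)$-equivalence. We convert its right $H$-action into a left action. If $B$ is an $H$-algebra with bundle $\mathscr B$, then $\upsilon^XB$ is the section algebra of $H\backslash(X*\mathscr B)$. By \cite[Theorem~5.2]{BG}, $\upsilon^X$ is an isomorphism that preserves crossed products, and its inverse is given by the opposite equivalence. By \cite[Lemma~3.9]{BG}, $\Prim\upsilon^XB=H\backslash(X*\Prim B)$.

\subsection{Points and subquotients}
A \emph{point} of a $C^*$-algebra $D$ is a primitive ideal. We often name a point by an irreducible representation. Subquotients of $D$ correspond to locally closed sets of points. The \emph{colour} of a locally closed point is the Morita class of the corresponding simple subquotient. Morita equivalences preserve colours.

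We use the following standard facts. If one factor is nuclear, then $\Prim(D\otimes E)=\Prim D\times\Prim E$ \cite{Bla}. A groupoid acts continuously on the points of each of its algebras, and the crossed product is an exact functor \cite{IW}. Maximal tensor products, balanced or not, are also exact. If $G$ acts trivially on $D$, then $(A\otimes D)\rtimes G\cong(A\rtimes G)\otimes D$ \cite{Lal}.

Given a homomorphism $\phi:Q\to M(I)$, let $I\dotplus Q$ be the split extension of $Q$ by $I\otimes\K$ in which $Q$ acts by $\phi\otimes1$. It is a $G$-algebra when $\phi$ is $C_0(G\unit)$-linear and equivariant. The construction commutes with tensor products and crossed products. A nondegenerate representation $\pi$ of $I$ gives a representation $\tilde\pi$ of $I\dotplus Q$. Since $Q$ acts with infinite multiplicity,
\begin{equation}\label{split}
\ker\tilde\pi+I\otimes\K=\ker(\pi\circ\phi)+I\otimes\K .
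\end{equation}

\subsection{Induction}
For a representation $\pi$ of a $G$-algebra $A$, let $\Ind\pi$ be the induced regular representation of $A\rtimes G$. Induction preserves weak containment, is constant on orbits, and is compatible with invariant subquotients. If $I$ is an invariant ideal, then $\Ind\pi$ kills $I\rtimes G$ exactly when $\pi$ kills $I$.

For a $C_0(G\unit)$-algebra $D$, the pull-back $s^*D$ along $s:G\to G\unit$ is a $G$-algebra, fibred by $r$, under left translation. Examples are $P=C_0(G)$ and $P_u=C_0(G_u)$. The next three facts are the case $X=G$ of \cite[Proposition~5.8 and Section~5.4]{BG}.
\begin{enumerate}
\item[(I1)] If a $G$-algebra $A$ has a continuous equivariant map $\Prim A\to G$, then $A\cong s^*D$, where $D$ is the quotient of $A$ lying over $G\unit\subset G$.
\item[(I2)] In this situation $A\rtimes G\sim D$, and a point $\pi$ of $D$ corresponds to $\Ind\pi$.
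\item[(I3)] Suppose also that $A$ is a $G\times G$-algebra and that the map is equivariant for $(g,h)\cdot k=gkh^{-1}$. Then the equivalence in (I2) is equivariant for the second action on $A\rtimes G$ and the diagonal action on $D$.
\end{enumerate}
In particular $A\,(s^*D)\cong s^*(A\otimes_{G\unit}D)$ and $\pr A{s^*D}\sim A\otimes_{G\unit}D$. Hence $\pr AP\sim A$ and $\pr A{P_u}\sim A(u)$.

\begin{lem}\label{orbits}
Let $A$ be a $G$-algebra and $q:\Prim A\to N$ a continuous invariant map. Suppose that $N$ is partitioned into an open and a closed subspace, both locally compact Hausdorff, and that each fibre of $q$ has a continuous equivariant map to $G$. Then induction gives a colour-preserving homeomorphism $G\backslash\Prim A\to\Prim(A\rtimes G)$.
\end{lem}

\begin{proof}
By exactness, each point of $A\rtimes G$ belongs to the crossed product of the subquotient over exactly one $t\in N$. So (I1) and (I2) show that the map is a colour-preserving bijection. It is continuous. It is open because it carries the points of an invariant ideal $I$ onto those of $I\rtimes G$.
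\end{proof}

\subsection{Fock space}
We refer to \cite{VDN} for the following. Let $\F$ be the full Fock space over the complexification of a separable infinite-dimensional real Hilbert space. Let $\Omega$ be the vacuum and $p$ the projection onto $\mathbb C\Omega$, and let $\ell(\xi)$ and $\ell'(\xi)$ be the left and right creation operators. The operators $w(\xi)=\ell(\xi)+\ell(\xi)^*$, for real $\xi$, generate a unital $C^*$-algebra $L$. This algebra is simple and the vacuum state $\tau$ is its only tracial state \cite{Avi}. Thus $\F=L^2(L,\tau)$ is an $L$-bimodule. We write $b\op$ for right multiplication by $b$, so that $w(\xi)\op=\ell'(\xi)+\ell'(\xi)^*$. Orthogonal transformations induce automorphisms of $L$, implemented by their second quantizations.

Let $(\xi_i)$ and $(\eta_i)$ be orthogonal real sequences, each of constant length, with $(\xi_i\mid\eta_i)=\lambda$ for all $i$. We have $\ell(\xi_i)^*\ell'(\eta_i)=\ell'(\eta_i)\ell(\xi_i)^*+\lambda p$ and $\|\sum_i\ell(\xi_i)a_i\|=\|\xi_1\|\,\|\sum_i a_i^*a_i\|^{1/2}$. Therefore
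\begin{equation}\label{vac}
\Big\|\frac1N\sum_{i=1}^Nw(\xi_i)w(\eta_i)\op-\lambda p\Big\|\le\frac{4\|\xi_1\|\|\eta_1\|}{\sqrt N}.
\end{equation}
In particular, $L$ and $L\op$ generate an algebra containing $\K(\F)$. We also use the Haagerup--Bo\.zejko inequality \cite{Boz}: a polynomial $f$ of degree at most $d$ in the $w(\xi)$ satisfies $\|f\|\le(d+1)^{3/2}\|f\Omega\|$.

\section{Cayley algebras}\label{cayley}

For a $G$-space $Y$, let
\[
\Cay(Y)=\Cay_G(Y)=(G*Y)\sqcup Y_0\sqcup Y_1,
\]
where $Y_0$ and $Y_1$ are copies of $Y$. The \emph{edge} $(g,y)\in G*Y$ has endpoints $d_0(g,y)=y\in Y_0$ and $d_1(g,y)=gy\in Y_1$. A set is open if it meets each of the three pieces in an open set and contains every edge that has an endpoint in it. The anchor of $Y$ induces a continuous map $\Cay(Y)\to\Cay(G\unit)=G\sqcup G\unit\sqcup G\unit$.

\begin{lem}\label{graph}
Let $Y'$ and $Y$ be $T_0$ $G$-spaces. Every homeomorphism $\Cay(Y')\to\Cay(Y)$ over $\Cay(G\unit)$ is induced by an equivariant homeomorphism $Y'\to Y$. If $Y$ is Hausdorff, the same holds for embeddings.
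\end{lem}

\begin{proof}
The closure of an edge $e$ meets $Y_i$ in the closure of $d_i(e)$. So the map respects endpoints. Its restrictions $\phi_i:Y'_i\to Y_i$ therefore satisfy $\phi_1(gy)=g\phi_0(y)$, and $(g,y)$ is sent to $(g,\phi_0(y))$. Taking $g$ to be a unit gives $\phi_0=\phi_1$.
\end{proof}

Choose a countable base $(O_k)$ for the Hausdorff space $G\sqcup G\unit\sqcup G\unit$ and distinct primes $p_k$. For $t\in\Cay(G\unit)$ put
\[
U_t=\bigotimes_{k:\,t\in O_k}M_{p_k^\infty}.
\]
These are subalgebras of the universal UHF algebra $\mathcal Q$, and no two are Morita equivalent. Let $\check G$ be the space $G$ with the action $h\cdot g=gh^{-1}$. Left translation commutes with this action, and so makes $\Cay(\check G)$ a $G$-space.

\begin{defn}
A \emph{Cayley algebra} is a $G$-algebra $\Gamma$ such that $\Prim\Gamma\cong\Cay(\check G)$ as a $G$-space and the points over $t$ have colour $U_t$.
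\end{defn}

To construct one, fix a unital representation of $\mathcal Q$ on $\ell^2$. For each of the three pieces $Y$ of $\Cay(\check G)$, let $U(Y)$ consist of the $f\in C_0(Y,\mathcal Q)$ with $f(y)\in U_t$ whenever $y$ lies over $t$. Let $(f_0,f_1)\in Q=U(\check G_0)\oplus U(\check G_1)$ act on $I=U(G*\check G)\otimes\K(\ell^2\oplus\ell^2)$, at the edge $e$, by $1\otimes(f_0(d_0e)\oplus f_1(d_1e))$. By \eqref{split}, $I\dotplus Q$ is a Cayley algebra.

\begin{lem}\label{caypair}
If $\Gamma$ is a Cayley algebra and $A$ is a $G$-algebra, then $\Prim\pr\Gamma A\cong\Cay(\Prim A)$. The subquotient over $t\in\Cay(G\unit)$ is Morita equivalent to $U_t\otimes A(s(t))$.
\end{lem}

\begin{proof}
Each primitive quotient of $\Gamma$ has finitely many points, all of nuclear colour. So $\Gamma$ is nuclear and $\Prim(\Gamma A)=\Cay(\check G)*\Prim A$. The part of $\Cay(\check G)$ over $t$ is a copy of $G_{s(t)}$. Now apply Lemma~\ref{orbits} and (I2), and identify $G\backslash(\check G*\Prim A)$ with $\Prim A$ by $[g,y]\mapsto g^{-1}y$.
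\end{proof}

\section{Test algebras}\label{test}

\subsection{A criterion for the Fock bimodule}
A bimodule here is a Hilbert space with commuting unital representations of $L$ and $L\op$. The next lemma is the source of rigidity. It says that left polynomials can imitate right multiplication only in the presence of $\F$.

\begin{lem}\label{key}
Let $\M$ be a bimodule and $\xi\in\M$ a unit vector. Suppose there are finitely many vectors $\xi_k$ and noncommutative polynomials $g_k$ in $y$ and $y^*$, with coefficients in $L$, such that
\[
\Big\|\xi y-\sum_kg_k(y)\xi_k\Big\|\le\frac1{10}\qquad(y\in L,\ \|y\|\le1).
\]
Then $\M$ contains a copy of $\F$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $e_1,\bar e_1,e_2,\bar e_2,\dots$ of the complexified space. The circular elements $c_i=\ell(e_i)+\ell(\bar e_i)^*$ generate $L$. After rescaling and a small perturbation, we may assume that the inequality holds with bound $1/4$ for $\|y\|\le2$, and that all coefficients are $*$-polynomials in $c_1,\dots,c_m$.

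For $N\ge m$, let $\zeta=(\zeta_i)_{N<i\le2N}$ have independent coordinates, uniformly distributed on the circle of radius $N^{-1/2}$. Put $e(\zeta)=\sum\zeta_ie_i$ and $c(\zeta)=\sum\zeta_ic_i$, so that $\|c(\zeta)\|\le2$. Let $g$ be one of the $g_k$. We claim that there are finitely many $a_j,b_j\in C^*(1,c_1,\dots,c_m)$, independent of $N$, with
\begin{equation}\label{lin}
\Big\|N\,\Ex\big[\bar\zeta_i\,g(c(\zeta))\big]-\sum_ja_jc_ib_j\Big\|=O(N^{-1/4})\qquad(N<i\le2N).
\end{equation}

The vector $g(c(\zeta))\Omega$ is a linear combination of tensor words $\omega(\zeta)$, with coefficients independent of $N$ and $\zeta$. Their letters are $e_1,\bar e_1,\dots,e_m,\bar e_m$ and the two new letters $e(\zeta)$ and $\overline{e(\zeta)}$. We compute $N\Ex[\bar\zeta_i\omega(\zeta)]$. It is zero if $\omega$ has no new letter, or has just one and that one is $\overline{e(\zeta)}$. If $\omega$ has just one new letter and it is $e(\zeta)$, then $\omega(\zeta)=a\,c(\zeta)\,b\,\Omega$ for $*$-polynomials $a,b$ in $c_1,\dots,c_m$, and we get $ac_ib\,\Omega$. If new letters occur at least twice and $\zeta'$ is an independent copy of $\zeta$, then
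\[
\sum_i\big\|\Ex[\bar\zeta_i\omega(\zeta)]\big\|^2=\Ex\big[(\zeta'\mid\zeta)(\omega(\zeta)\mid\omega(\zeta'))\big]\le\Ex|(\zeta\mid\zeta')|^3\le2N^{-3/2},
\]
because $\Ex|(\zeta\mid\zeta')|^4\le2N^{-2}$. The $N$ terms on the left are equal, so $\|N\Ex[\bar\zeta_i\omega(\zeta)]\|\le\sqrt2N^{-1/4}$. The Haagerup--Bo\.zejko inequality now gives \eqref{lin}.

Let $\mathcal U$ be the union of the unitary groups of the algebras $C^*(1,c_1,\dots,c_n)$. Fix $u\in\mathcal U$ and take $N$ so large that $u\in C^*(1,c_1,\dots,c_N)$. Then $(c_iu)_{i>N}$ is again a circular family free from that algebra. Since $\tau$ is faithful, \eqref{lin} remains true with each $c_i$, $i>N$, replaced by $c_iu$. For $y=c(\zeta)u$ it follows that
\begin{align*}
\Ex\,(g(y)\xi_k\mid\xi y)&=\frac1N\sum_{i,j}(a_jc_iub_j\xi_k\mid\xi c_iu)+o(1)\\
&=\sum_j\Big(u(b_j\xi_k)u^*\Bigm|\frac1N\sum_ic_i^*a_j^*\xi c_i\Big)+o(1).
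\end{align*}
On the other hand, $\operatorname{Re}\sum_k(g_k(y)\xi_k\mid\xi y)\ge\|\xi y\|^2-1/2$ by hypothesis. Also $\Ex\|\xi y\|^2\to1$, since $N^{-1}\sum_ic_ic_i^*\to1$ in norm.

The vectors $N^{-1}\sum_ic_i^*a_j^*\xi c_i$ are bounded and do not depend on $u$. Pass to weak limits along a subsequence. We obtain vectors $\eta,\eta'$ in a finite direct sum of copies of $\M$ such that
\[
\operatorname{Re}(u\eta u^*\mid\eta')\ge1/2\qquad(u\in\mathcal U).
\]
The vector of least norm in the closed convex hull of $\{u\eta u^*\}$ is therefore nonzero, and it commutes with $\mathcal U$ and hence with $L$. So $\M$ has a central unit vector. Its vector state is a trace, hence is $\tau$, and the vector generates a copy of $\F$.
\end{proof}

\subsection{Labels}
Junge and Pisier proved that the space $\OS_3$ of three-dimensional operator spaces is not separable for the metric $\log d_{cb}$ \cite[Theorem~2.3]{JP}. For a $C^*$-algebra $D$, let $\OS(D)\subset\OS_3$ be the closure of the set of three-dimensional subspaces of $D\otimes\K$. This set is separable, because a small perturbation of a basis moves its span only slightly in $\OS_3$. It is a Morita invariant by \cite{BGR}.

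For a point $\pi$ of $D$, let $\OS(\pi)$ be the intersection of the sets $\OS(I)$ over the nonzero ideals $I$ of $\pi(D)$. It can be computed in any subquotient containing $\pi$. It is unchanged by Morita equivalence and by tensoring with a UHF algebra.

Each $E\in\OS_3$ embeds in the Calkin algebra, and hence in a separable simple unital $C^*$-algebra $F$ \cite[II.8.5]{Bla}. Let $F_E$ be the infinite minimal tensor power of $F$.

\begin{lem}\label{label}
Let $R$ be generated by a unital copy of $F_E$ and a subalgebra commuting with it. Then $E\in\OS(\pi)$ for every $C^*$-algebra $A$ and every point $\pi$ of $A\otimes R$.
\end{lem}

\begin{proof}
Let $a$ be an element of norm one in an ideal $I$ of $\pi(A\otimes R)$. It is arbitrarily close to an element $a_0$ of norm one which commutes with some tensor factor $F$. As $F$ is simple, multiplication is injective on the algebraic tensor product of $C^*(a_0)$ and $F$. Since $C^*$-norms are cross norms, $e\mapsto a_0e$ is completely isometric on $E\subset F$. So the spaces $aE\subset I$ come arbitrarily close to $E$.
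\end{proof}

Let $E_\alpha\in\OS_3$ be given for $\alpha\in\{1,2,\dots,\infty\}$. They will be chosen in Section~\ref{recover}. A point $\pi$ \emph{has label $\alpha$} if $E_\alpha\in\OS(\pi)$. For $n\ge0$, an algebra is \emph{$n$-clean} if its points with no label greater than $n$ are dense. For any $C^*$-algebra $D$, let $D_\alpha$ be the largest ideal all of whose points have some label $\ge\alpha$. Every Morita equivalence respects these ideals.

\begin{lem}\label{levels}
Let $J^1\supset J^2\supset\dots\supset J^\infty$ be ideals of $D$ with $\Prim J^\infty=\bigcap_n\Prim J^n$. Suppose that all points of $J^\infty$ have label $\infty$, and that $J^n/J^{n+1}$ is $n$-clean and all its points have label $n$. Then $J^1\cap D_\alpha=J^\alpha$ for all $\alpha$. If also $D/J^1$ is $0$-clean, then $D_\alpha=J^\alpha$.
\end{lem}

\begin{proof}
Certainly $J^\alpha\subset D_\alpha$. The open set $\Prim D_\alpha$ cannot meet an $n$-clean subquotient with $n<\alpha$, for it would then contain a point with no label greater than $n$.
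\end{proof}

\subsection{Standard points}
Fix a groupoid $G$. Let $L_\alpha$ be the minimal tensor product of $L$ and the algebras $F_{E_\beta}$, $\beta\le\alpha$. Thus $L\subset L_1\subset L_2\subset\dots\subset L_\infty$, and all are simple. Choose a countable dense subset of the unit ball of $L$, and a countable base for $G\unit$ that contains $G\unit$. Let $(b_n,O_n)_{n\ge2}$ list the pairs formed from these two sets, each infinitely often, and put $O_1=O_\infty=G\unit$. Let $(q_n)_{n\ge2}$ be orthogonal projections of infinite rank on $\ell^2$ with sum $1$. In $M(L_\infty\otimes\K)$ define
\[
x=\sum_{n\ge2}b_n\otimes q_n,\qquad R_1=C^*(L_1\otimes1,x),\qquad R_n=L_n\otimes q_n,\qquad R_\infty=L_\infty\otimes\K .
\]
Up to isomorphism, $R_n$ depends only on $E_1,\dots,E_n$. Let $\Lambda^\alpha$ be the closed span of the spaces $C_0(O_\beta,R_\beta)$, $\beta\ge\alpha$, and put $\Lambda=\Lambda^1$. Then $\Lambda$ is a $C_0(G\unit)$-algebra, the $\Lambda^\alpha$ are ideals, and
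\[
\Lambda/\Lambda^2\cong C_0(G\unit,R_1),\qquad\Lambda^2/\Lambda^\infty\cong\bigoplus_{2\le n<\infty}C_0(O_n,R_n).
\]
Each fibre $\Lambda(u)$ contains $L$ unitally and has $R_\infty$ as a simple essential ideal.

Put $C=C_0(G\unit,L\op)$. A \emph{Fock point} of $A\otimes\Lambda(u)\otimes C$ is an irreducible representation which is nonzero on $A\otimes R_\infty\otimes C$, evaluates $C$ at $u$, and restricts to a multiple of $\F$ on $L\otimes L\op$. By \eqref{vac}, this depends only on the kernel.

\begin{defn}
A \emph{chart} for a $C^*$-algebra $D$ is a Morita equivalence between a subquotient of $D$ and an algebra $A\otimes\Lambda(u)$, under which the ideal cut out by $D_\alpha$ corresponds to $A\otimes\Lambda^\alpha(u)$ for every $\alpha$. A point of $D\otimes C$ is \emph{standard} if it is a Fock point in some chart.
\end{defn}

\begin{prop}\label{rigid}
Let $A$ be a $C_0(G\unit)$-algebra. Suppose that $D_1\sim A\otimes_{G\unit}\Lambda$, with $D_\alpha$ corresponding to $A\otimes_{G\unit}\Lambda^\alpha$. Then the standard points of $D\otimes C$ are exactly the Fock points of the algebras $A(u)\otimes\Lambda(u)\otimes C$.
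\end{prop}

\begin{proof}
These Fock points are standard by definition. Conversely, let $\sigma$ correspond to a Fock point $\sigma'$ in a chart $A'\otimes\Lambda(u')$. After stabilizing, we may assume that $D=A\otimes_{G\unit}\Lambda$ and that the chart is an isomorphism \cite{BGR}. The irreducible representation $\sigma$ factors through one fibre $A(u)\otimes\Lambda(u)\otimes C$ and is nonzero on $D_\infty\otimes C$. So it acts on a space $\M\otimes\ell^2$, where $A(u)$, $L_\infty$ and $L\op$ have commuting and jointly irreducible actions on $\M$.

Put $\EE_\alpha=\sigma(D_\alpha\otimes C)$. Modulo $\EE_\infty$, each $d\in\EE_1$ is uniquely of the form $\sum_n\pi_n(d)\otimes q_n$. For $n\ge2$ we have $\EE_{n+1}=\EE_n\cap\ker\pi_n$. The representation $\pi_n$ is nondegenerate on $\EE_n$ if $u\in O_n$, and zero on $\EE_n$ otherwise.

Modulo $\EE_2$, each $d\in\EE_1$ is a limit of polynomials in $x$ and $x^*$, with coefficients from $A(u)$, $L_1$ and $L\op$. Substitute for $x$ an element $b$ of the unit ball of $L$, acting on the left. As the $b_n$ are dense and each is repeated infinitely often, the resulting polynomial functions converge uniformly. Their limit is a uniformly continuous function $b\mapsto\hat d(b)\in B(\M)$. It satisfies $\|\pi_n(d)-\hat d(b_n)\|\to0$, and it vanishes only if $d\in\EE_2$.

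The same description applies to $\sigma'$, and we mark it with primes. Since we have a chart, $\EE_1'$ is an ideal of $\EE_1$ and $\EE'_\alpha=\EE_1'\cap\EE_\alpha$. If $u'\in O_n$, then $\EE_n'\ne\EE'_{n+1}$, so $\EE_n\ne\EE_{n+1}$ and $u\in O_n$. Hence $u=u'$.

Choose $\tilde p\in L\otimes C$ whose value at $u$ acts on $\F$ as $p$, and $a\in A'$ with $d=\sigma'(a\otimes\tilde p)\ne0$. The sequence $\pi_n'(d)$ is constant and nonzero. So $d\notin\EE_2'$, and therefore $\hat d\ne0$. Put $d_1=\sigma'(x)d\in\EE_1'$. Suppose $O_n=G\unit$, and let $e=d_1-b_n\op d\in\EE_1'$. Since $b_np=b_n\op p$ on $\F$, we have $\pi_n'(e)=0$, so $\EE_n'e\subset\EE_{n+1}$. Inserting an approximate unit for $\EE_1'$ gives $\EE_ne\subset\EE_{n+1}$, whence $\pi_n(e)=0$. It follows that
\[
\hat d_1(b)=b\op\hat d(b)\qquad(\|b\|\le1).
\]

Choose $b$ with $\|b\|<1$ and $\xi_0\in\M$ such that $\xi=\hat d(b)\xi_0$ is a unit vector. For small $\delta>0$ and all $\|y\|\le1$,
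\[
y\op\hat d(b+\delta y)\xi_0=\delta^{-1}\big(\hat d_1(b+\delta y)-b\op\hat d(b+\delta y)\big)\xi_0 .
\]
Fix $\delta$ so that the left side is within $1/20$ of $\xi y$ for all such $y$. The algebras $A(u)$, $F_{E_1}$ and $L\op$ commute with $L$. So the right side is a uniform limit of expressions $\sum_kg_k(y)\xi_k$ as in Lemma~\ref{key}, and $\M$ contains $\F$. The sum of the copies of $\F$ in $\M$ is invariant under $A(u)$, $L_\infty$ and $L\op$, so it is all of $\M$.
\end{proof}

\subsection{Recovering an action}\label{recover}
The Hilbert $C_0(G\unit)$-module with fibres $L^2(G^u)$ is full and countably generated. The sum of infinitely many copies of it is therefore trivial \cite{MP}. Fix a trivialization and regard the fibre as a real Hilbert space. Left translation becomes a strongly continuous orthogonal cocycle, which induces automorphisms $\beta_g$ of $L$. This makes $\LL=C_0(G\unit,L)$ and $C=\LL\op$ into $G$-algebras.

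For $g\in G$, define a representation of $\LL\otimes C$ on $\F$ by
\[
z_g(b\otimes c)=\beta_g^{-1}\big(b(r(g))\big)\,c(s(g)).
\]
Given real $\xi,\eta\in C_c(G)$, apply \eqref{vac} to their copies in the successive summands. We find $m\in\LL\otimes C$ such that
\begin{equation}\label{bump}
z_g(m)=\phi(g)\,p\qquad(g\in G),
\end{equation}
where $\phi(g)=\int\xi(gh)\eta(h)\,d\lambda^{s(g)}(h)$. Such functions span a dense subspace of $C_0(G)$, so \eqref{bump} can be solved for every $\phi\in C_0(G)$. Since $\Omega$ is cyclic for $L$, the image of $\bigoplus_gz_g$ contains $Z=C_0(G,\K(\F))$ as an ideal.

The action of $G\times G$ on points is $(g,h)z_k=z_{gkh^{-1}}$, so $Z$ is an invariant subquotient of $\LL\otimes C$. The diagonal action on $Z|_{G\unit}$ is implemented by second quantization, so $Z|_{G\unit}\sim_G1$. We always form $\pr\cdot\cdot$ using the first action, and let $G$ act on the result through $C$. Then (I3) gives
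\begin{equation}\label{AZ}
\pr AZ\sim_GA .
\end{equation}
The points of $\pr AZ$ are the $\Ind(\rho\otimes z_u)$ with $u\in G\unit$ and $\rho\in\Prim A(u)$.

We call the labels \emph{generic} for a $G$-algebra $A$ if $A$ and $\pr A\LL$ are $0$-clean and $A\otimes R_n$ is $n$-clean for $1\le n<\infty$. They can be chosen generic for any finite list of $G$-algebras. Indeed, fix a countable dense set of points in each of these algebras as soon as it is defined. Then choose $E_1,E_2,\dots$ and finally $E_\infty$, each outside the sets $\OS(\pi)$ of all points fixed so far. The union of those sets is separable, so it is not all of $\OS_3$. We always take the labels generic for $1$ and $P$. Then $\mathbb C$ and $L$ have no labels and $R_n$ is $n$-clean, so the labels are also generic for every $P_u$.

\begin{defn}
The \emph{test algebra} associated with the labels is the $G$-algebra
\[
B=\big(s^*\Lambda\oplus(P\otimes\K(\F))\big)\dotplus\LL,
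\]
where $b\in\LL$ acts on both summands, at $g\in G$, by $\beta_g^{-1}(b(r(g)))\in L$.
\end{defn}

For any $C^*$-algebra $D$ and any standard point $\sigma$ of $D\otimes C$, put
\[
\partial\sigma=\ker\sigma+D_1\otimes C .
\]
Let $T(D)$ be the set of these ideals. A Morita equivalence $D\sim D'$ induces an equivariant one $D\otimes C\sim_GD'\otimes C$, and this carries $T(D)$ onto $T(D')$.

\begin{prop}\label{T}
Suppose the labels are generic for $A$, and let $D=\pr AB$. Then $T(D)$ is the set of points of the subquotient $\pr AZ$ of $D\otimes C$.
\end{prop}

\begin{proof}
The ideals $J^\alpha=\pr A{s^*\Lambda^\alpha\otimes\K}$ are Morita equivalent to $A\otimes_{G\unit}\Lambda^\alpha$. The successive quotients are equivalent to ideals of $A\otimes R_n$, and $D/J^1$ is an extension of $\pr A\LL$ by an algebra equivalent to $A$. By Lemmas~\ref{label} and~\ref{levels}, $D_\alpha=J^\alpha$.

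By Proposition~\ref{rigid} and (I2), the standard points are the $\Ind\sigma$ with $\sigma$ a Fock point of some $A(u)\otimes\Lambda(u)\otimes C$. The restriction of $\sigma$ to $A(u)$ is a factor representation. Its kernel $\rho$ is a point, and every point of $A(u)$ occurs. The representation of $A\LL\otimes C$ determined by $\sigma$ has the same kernel as $\rho\otimes z_u$. So \eqref{split} gives $\partial\Ind\sigma=\ker\Ind(\rho\otimes z_u)$.
\end{proof}

\begin{thm}\label{pairing}
Two $G$-algebras $A$ and $A'$ are equivariantly Morita equivalent if and only if $(AB)\rtimes G\sim(A'B)\rtimes G$ for every $G$-algebra $B$.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, take a test algebra with labels generic for $A$ and $A'$, and use Proposition~\ref{T} and \eqref{AZ}.
\end{proof}

\section{Main Theorem}\label{secmain}

\begin{thm}\label{main}
Let $G$ and $H$ be second countable locally compact Hausdorff groupoids with Haar systems.
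\begin{enumerate}
\item Every monoid isomorphism $\theta:S(H)\to S(G)$ that preserves crossed products equals $\upsilon^X$ for some $(G,H)$-equivalence $X$.
\item Two $(G,H)$-equivalences $X$ and $X'$ satisfy $\upsilon^X=\upsilon^{X'}$ if and only if they are isomorphic.
\end{enumerate}
In particular, $G$ and $H$ are equivalent if and only if there is an isomorphism $S(H)\to S(G)$ that preserves crossed products.
\end{thm}

We first construct $X$ from $\theta$. We then study what $\theta$ does to a test algebra, and finally compare $\theta$ with $\upsilon^X$.

\subsection{The equivalence associated with $\theta$}
Let $\theta:S(H)\to S(G)$ preserve crossed products.

\begin{lem}\label{points}
For each $v\in H\unit$ there is $u\in G\unit$ with $\theta P_v=P_u$, and for each $u$ there is such a $v$. For these pairs, $(\theta B)(u)\sim B(v)$ for all $B$.
\end{lem}

\begin{proof}
Put $Q=\theta P_v$, so that $Q\rtimes G\sim\mathbb C$. The class of $P_vB\cong P_v\otimes B(v)$ depends only on the Morita class of $\pr{P_v}B$. Hence the class of $QA$ depends only on that of $\pr QA$. Choose $u$ with $Q(u)\ne0$. Both $A=P_u$ and $A=1\otimes Q(u)$ have $\pr QA\sim Q(u)$. Therefore
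\[
Q\otimes Q(u)\sim_GP_u\otimes Q(u),
\]
with the trivial action on $Q(u)$. Tensoring with a fixed irreducible representation of $Q(u)$ now gives a continuous equivariant map $\Prim Q\to G_u$. By (I1) and (I2), $Q\cong P_u\otimes D$ with $D\sim Q\rtimes G\sim\mathbb C$. The second claim follows by using $\theta^{-1}$, and the third from $\pr{\theta B}{\theta P_v}\sim\pr B{P_v}$.
\end{proof}

\begin{prop}\label{X}
Let $\Gamma_H$ be a Cayley algebra for $H$ which leaves infinitely many primes unused. There is a $(G,H)$-equivalence $X$ such that $(\upsilon^X)^{-1}\theta\Gamma_H$ is a Cayley algebra with the same colours.
\end{prop}

\begin{proof}
Take a Cayley algebra $\Gamma_G$ for $G$. All Cayley algebras in this proof are built from disjoint sets of primes, so a tensor product of two of their colours determines both factors. Put $Y=\Prim\theta\Gamma_H$ and $Y'=\Prim\theta^{-1}\Gamma_G$. By Lemma~\ref{points}, each fibre of $Y$ over $G\unit$ is homeomorphic, preserving colours, to some $\Cay_H(H_v)$. So every point of $Y$ has a colour indexed by $\Cay(H\unit)$, and $\theta\Gamma_H$ is nuclear. Let $X\subset Y$ be the $G$-invariant set of points whose colour is indexed by the zeroth copy of $H\unit$. Define the $H$-space $X'\subset Y'$ likewise.

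Since $\pr{\Gamma_G}{\theta\Gamma_H}\sim\pr{\theta^{-1}\Gamma_G}{\Gamma_H}$, Lemma~\ref{caypair} gives a homeomorphism $\Cay_G(Y)\cong\Cay_H(Y')$ preserving both colours. It restricts to a homeomorphism $X\cong X'$, by which we identify these spaces, and to homeomorphisms
\[
Y\cong\Cay_H(X),\qquad Y'\cong\Cay_G(X).
\]
Thus $X$ has continuous actions of $G$ and $H$, with anchors $r_X$ and $s_X$. Each anchor is invariant under the other action, because actions preserve colours.

An element $g\in G$ gives a colour-preserving homeomorphism between two fibres of $Y$. By Lemma~\ref{graph}, it is induced by an $H$-equivariant map between the corresponding fibres of $r_X$. So the two actions commute, and $Y\cong\Cay_H(X)$ is $G$-equivariant. The same lemma shows that each fibre of $r_X$ is isomorphic to some $H_v$. By symmetry, each fibre of $s_X$ is isomorphic to some $G_u$.

Lemma~\ref{orbits} therefore applies to $(\theta\Gamma_H)(\theta B)$ for any $H$-algebra $B$. Together with Lemma~\ref{caypair} it gives a colour-preserving homeomorphism
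\begin{equation}\label{comp}
\Cay_H\big(G\backslash(X*\Prim\theta B)\big)\cong\Cay_H(\Prim B).
\end{equation}
For $B=1$, this says that $s_X$ induces a homeomorphism $G\backslash X\cong H\unit$. By symmetry $r_X$ induces $H\backslash X\cong G\unit$. In particular both anchors are open surjections.

Next let $B$ be a second Cayley algebra for $H$, and let $X_2\subset\Prim\theta B$ be the space it produces in place of $X$. Restrict \eqref{comp} to the colours of $X_2$ and apply Lemma~\ref{graph}. We get a continuous map $\delta:X*X_2\to H$ with $\delta(hx,y)=h\delta(x,y)$. If $r_X(x')=r_X(x)$, the unique $h$ with $x'=hx$ is $\delta(x',y)\delta(x,y)^{-1}$, for any $y\in X_2$ over $r_X(x)$. Since $X_2\to G\unit$ is an open surjection, $h$ depends continuously on $(x',x)$. So the diagonal is closed in $X*_{G\unit}X$, which makes $X$ Hausdorff, and the $H$-action is proper. By symmetry the $G$-action is proper. Being closed in $Y$, the space $X$ is second countable and locally compact. Hence it is an equivalence.

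Finally, $(\upsilon^X)^{-1}\theta\Gamma_H$ has primitive ideal space $G\backslash(X*\Cay_H(X))\cong\Cay_H(\check H)$, with the required action and colours.
\end{proof}

\subsection{The image of a test algebra}
Composing with $(\upsilon^X)^{-1}$, we assume from now on that $\theta$ is an automorphism of $S(G)$ which preserves crossed products, and that $\Gamma$ and $\Gamma'=\theta\Gamma$ are Cayley algebras with the same colours. We must show that $\theta$ is the identity. All labels will be generic for $\Gamma$.

\begin{lem}\label{under}
We have $\theta P=P$. Consequently $\theta A\sim A$ as $C^*$-algebras, for every $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{points}, every point of $\theta P$ has colour $\mathbb C$. Since $\pr{\Gamma'}{\theta P}\sim\pr\Gamma P$, Lemmas~\ref{graph} and~\ref{caypair} give $\Prim\theta P\cong G$ equivariantly. So $\theta P\cong s^*D$ with $\Prim D=G\unit$. Moreover $D\sim P\rtimes G$ is Morita equivalent to a commutative algebra, and hence to $C_0(G\unit)$ over $G\unit$. Thus $\theta P=P$, and $\theta A\sim\pr{\theta A}P\sim\pr AP\sim A$.
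\end{proof}

Let $B$ be a test algebra. By Lemma~\ref{levels}, $B_\alpha=s^*\Lambda^\alpha\otimes\K$, and the fibres of this ideal are the ideals $B(u)_\alpha$. The annihilator of $B_1$, globally and in each fibre, is $B^\perp=P\otimes\K(\F)\otimes\K$. For $g\in G$, the fibre of $s^*\Lambda$ at $g$ gives a unique Fock point $\sigma_g$ of $B\otimes C$. By Proposition~\ref{rigid}, the standard points of $B(u)\otimes C$ are the $\sigma_g$ with $r(g)=u$. By \eqref{split}, $\partial\sigma_g=z_g$.

\begin{lem}\label{copy}
Let $B'=\theta B$. There is a Morita equivalence $B'\sim B$ over $G\unit$ with the following properties, when it is used to identify ideals and points.
\begin{enumerate}
\item The ideals $B'_\alpha$ and $B'^\perp$ are invariant, and the action on $B'$ satisfies $g\sigma_h=\sigma_{gh}$ and $gz_h=z_{gh}$.
\item $B'_1\cong s^*\Lambda'$, where $\Lambda'$ is the quotient that corresponds to $\Lambda=(s^*\Lambda)|_{G\unit}$.
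\item $B'^\perp\cong s^*E$ for an algebra $E$ with $\Prim E=G\unit$ and elementary fibres.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any equivalence $B'\sim B$, which exists by Lemma~\ref{under}. The simple quotient $L$ of $B(u)$ lies in the closure of every point of $B(u)$. So the anchor of $\Prim B'$ is that of $\Prim B$ followed by a continuous map $f:G\unit\to G\unit$. By Lemma~\ref{points}, each $B'(v)$ has exactly one closed point. Hence $f$ is bijective.

Each element of $G$, acting on $B'$, thus gives a Morita equivalence between two fibres of $B$. Such an equivalence respects the ideals $B(u)_\alpha$, the annihilator of $B(u)_1$, the standard points and $\partial$. So the ideals in (1) are invariant, and there is a continuous action $(g,h)\mapsto g\bullet h$ on the space $G$ with $g\sigma_h=\sigma_{g\bullet h}$ and $gz_h=z_{g\bullet h}$. Call this $G$-space $G'$. Its anchor is $f\circ r$.

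Put $D=\pr\Gamma B$ and $D'=\pr{\Gamma'}{B'}$, so that $D\sim D'$. By Lemma~\ref{caypair}, the points of $D'$ are partitioned among subquotients equivalent to $U_t\otimes B'(s(t))$. Tensoring with $U_t$ does not change labels, so Lemma~\ref{levels} gives $D'_\alpha=\pr{\Gamma'}{B'_\alpha}$. The points $U_t\otimes\sigma_h$ of these subquotients, tensored with $C$, are therefore standard.

By Proposition~\ref{T} applied to $D$, the ideal $\partial(U_t\otimes\sigma_h)$ is a point. It lies in the closure of $U_t\otimes\sigma_h$, and its own closure contains $U_t\otimes z_h$. So it belongs to the locally closed set over $t$, and hence equals $U_t\otimes z_h$. We obtain a colour-preserving embedding
\[
\Cay(G')\subset T(D')\cong T(D)=\Cay(G).
\]
By Lemma~\ref{graph}, it comes from an equivariant embedding $\varphi:G'\to G$.

The map $\varphi$ also respects the action on $C$, which is right translation. So $\varphi(h)=\kappa(r(h))h$, where $\kappa=\varphi|_{G\unit}$ satisfies $s\circ\kappa=\mathrm{id}$ and $r\circ\kappa=f$. As $f$ is onto, $\varphi$ is a homeomorphism. Since $r\circ\varphi=f\circ r$ and $r$ is open, $f$ is a homeomorphism too. Thus $\kappa$ is a global bisection. It acts on $B$ by an automorphism taking $\sigma_h$ to $\sigma_{\varphi(h)}$ and $z_h$ to $z_{\varphi(h)}$. Composing our equivalence with this automorphism makes $f$ and $\varphi$ the identity, which proves (1).

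The fibre over $g$ of the natural map $\Prim B_1\to G$ is the closure in $\Prim B_1$ of the point $\ker(\sigma_g|_B)$. By (1), this map is equivariant for the action on $B'$, so (I1) gives (2).

By Lemma~\ref{caypair}, the annihilators of $D_1$ and $D_1'$ are $\pr\Gamma{B^\perp}$ and $\pr{\Gamma'}{B'^\perp}$. These are therefore Morita equivalent. Lemma~\ref{graph} gives $\Prim B'^\perp\cong G$ equivariantly, and (3) follows from (I1).
\end{proof}

\subsection{Comparing $A$ with $\theta A$}
The equivalence in Lemma~\ref{copy} need not be equivariant. In particular, we do not yet know the action on the quotient
\[
\LL'=B'/(B'_1+B'^\perp),
\]
and it might depend on the labels. For this reason we first prove a one-sided statement. Let $Z'$ be the subquotient of $B'\otimes C$ with points $z_g$. It is invariant under both actions. Let $W=Z'|_{G\unit}$, with the diagonal action.

\begin{prop}\label{onesided}
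Suppose the labels are generic for $A$ and for $A'=\theta A$. Then $A'W$ is equivariantly Morita equivalent to an invariant subquotient of $A$. If $\pr{A'}{\LL'}$ is $0$-clean, then $A'W\sim_GA$.
\end{prop}

\begin{proof}
Put $D'=\pr{A'}{B'}$, so that $D'\sim\pr AB$. By Proposition~\ref{T} and \eqref{AZ}, $T(D')$ is the set of points of an invariant subquotient of $D'\otimes C$ which is equivariantly equivalent to $A$. By (I3), the subquotient $\pr{A'}{Z'}$ is equivariantly equivalent to $A'W$. Its points are
\[
t(\rho)=\Ind(\rho\otimes z_u),\qquad u\in G\unit,\ \rho\in\Prim A'(u).
\]
So we must show that these points lie in $T(D')$, and that they exhaust it when $\pr{A'}{\LL'}$ is $0$-clean.

By Lemma~\ref{copy}(2), $J^\alpha=\pr{A'}{B'_\alpha}\sim A'\otimes_{G\unit}\Lambda^\alpha$. Lemma~\ref{levels} gives $J^1\cap D'_\alpha=J^\alpha$. Hence $\Ind\sigma$ is standard for each Fock point $\sigma$ of $A'(u)\otimes\Lambda(u)\otimes C$. Let $\rho=\ker(\sigma|_{A'})$; every point of $A'$ arises this way. We claim that
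\begin{equation}\label{claim}
\partial\Ind\sigma=t(\rho).
\end{equation}

We first show that $t(\rho)$ is in the closure of the point $\partial\Ind\sigma$. By \eqref{split}, $\rho\otimes z_u$ is in the closure of $\sigma$, so $t(\rho)$ is in the closure of $\Ind\sigma$. It remains to see that $t(\rho)$ kills $D'_1\otimes C$. By Lemma~\ref{copy}(3), the ideal $J^\perp=\pr{A'}{B'^\perp}$ has the same points and labels as $A'$. It is thus $0$-clean, and $D'_1J^\perp=0$. Let $\varpi$ be the point of $B^\perp$ over the unit $u$. Then $z_u|_B$ is weakly contained in $\varpi$, so $t(\rho)|_{D'}$ is weakly contained in $\Ind(\rho\otimes\varpi)$. The latter is nondegenerate on $J^\perp$, and hence kills $D'_1$.

Next write $Z'=I_1/I_0$ with $I_0=\bigcap_g\ker z_g$. The ideal $I=\bigcap_g\ker\sigma_g$ of $B'\otimes C$ is invariant, and $I_0=I+B'_1\otimes C$ by \eqref{split}. Since $\Ind\sigma$ kills $\pr{A'}I$, the ideal $\partial\Ind\sigma$ contains $\pr{A'}{I_0}$. By the previous paragraph it does not contain $\pr{A'}{I_1}$. So $\partial\Ind\sigma=t(\rho_1)$ for some $v\in G\unit$ and $\rho_1\in\Prim A'(v)$, and $\rho$ is in the closure of $\rho_1$.

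Because $t(\rho_1)$ is in the closure of $\Ind\sigma$, the point $\rho_1\otimes z_v$ kills every invariant ideal that $\sigma$ kills. So there is a net $(g_i)$ in $G_u$ with $g_i\sigma\to\rho_1\otimes z_v$. Restricting to the factors $A'$ and $B'\otimes C$ gives $g_i\rho\to\rho_1$ and $\sigma_{g_i}\to z_v$. An element $m$ as in \eqref{bump} has $\sigma_g(m)\ne0$ exactly when $\phi(g)\ne0$, so $g_i\to v$. Then the constant net $\rho=g_i^{-1}(g_i\rho)$ converges to $\rho_1$. Each of $\rho$ and $\rho_1$ is now in the closure of the other, so they are equal. This proves \eqref{claim}.

If $\pr{A'}{\LL'}$ is $0$-clean, then so is $D'/J^1$, and Lemma~\ref{levels} gives $D'_\alpha=J^\alpha$. By Proposition~\ref{rigid}, the points $\Ind\sigma$ are then all the standard points. So \eqref{claim} describes all of $T(D')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), Proposition~\ref{X} reduces us to showing that the automorphism $\theta$ above is the identity. Apply Proposition~\ref{onesided} with $A=1$. It shows that $W$ is equivalent to a subquotient of $1$. All fibres of $W$ are nonzero, so $W\sim_G1$. This holds for every test algebra. Since labels can be chosen generic for any $A$ and $\theta A$, we conclude:
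\begin{equation}\label{sub}
\text{every $\theta A$ is equivariantly equivalent to an invariant subquotient of $A$.}
\end{equation}

Now fix $A$, and let $B$ be a test algebra with labels generic for $A$ and $\theta A$. Apply \eqref{sub} to $B$ itself. It shows that $\LL'$ is equivariantly equivalent to an invariant subquotient of $B$. The points of $\LL'$ have colour $L$ and no label. Every point of $B_1$ has a label, and every point of $B^\perp$ has colour $\mathbb C$. So this subquotient is a subquotient of $\LL$. All its fibres are nonzero, and hence $\LL'\sim_G\LL$. Therefore $\pr{\theta A}{\LL'}\sim\pr{\theta A}\LL$, which is $0$-clean by the choice of labels. Proposition~\ref{onesided} now gives $\theta A\sim_GA$.

For (2), isomorphic equivalences clearly induce the same map. Conversely, if $\Gamma_H$ is a Cayley algebra for $H$, then $\Prim\upsilon^X\Gamma_H=\Cay_H(X)$ as a coloured $G$-space. So $\upsilon^X=\upsilon^{X'}$ gives a $G$-equivariant homeomorphism $\Cay_H(X)\cong\Cay_H(X')$ over $\Cay(H\unit)$. By Lemma~\ref{graph}, it comes from an isomorphism $X\cong X'$.

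The last assertion follows from (1) and \cite[Theorem~5.2]{BG}.
\end{proof}

\section{Groups and the Brauer group}\label{last}

An equivalence between two groups amounts to a topological isomorphism, determined up to an inner automorphism. Theorem~\ref{main} therefore has the following special case.

\begin{cor}
Second countable locally compact groups $G$ and $H$ are isomorphic if and only if there is an isomorphism $S(H)\to S(G)$ that preserves crossed products. The automorphisms of $S(G)$ that preserve crossed products form a group isomorphic to $\operatorname{Out}(G)$.
\end{cor}

The semigroup cannot be replaced by the Brauer group of \cite{KMRW}.

\begin{ex}\label{exBr}
The groups $\mathbb Z/3$ and $S_3$ have trivial Schur multipliers, and hence trivial Brauer groups. Both group algebras are Morita equivalent to $\mathbb C^3$. So their Brauer groups are isomorphic by a map that preserves crossed products, although the groups are not equivalent.
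\end{ex}

\begin{rmk}
The hypothesis on crossed products cannot be dropped from Theorem~\ref{main}(1), even for the trivial group. The map $A\mapsto A\op$ is a monoid automorphism, and it is not the identity because some $C^*$-algebras are not stably isomorphic to their opposites \cite{Phi}. We do not know whether the mere existence of a monoid isomorphism $S(H)\cong S(G)$ forces $G$ and $H$ to be equivalent.
\end{rmk}

\end{document}
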